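# Sharp cobordism inequalities for the invariant $T$ in link grid homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which pairs of functions occur as the values of Cavallo's concordance invariant $T$ at the two ends of a link cobordism with given genus and number of connected components. The answer is combinatorial, and every allowed pair is realized by topologically slice links. As applications, we describe the range of $T$ and of the $\tau$-set, and we find the best slice genus bounds that $T$ can give.

## 1 Introduction

Grid homology [OSS] associates to an oriented $n$-component link $L$ in $S^3$ a chain complex over $\mathbb F=\mathbb Z/2\mathbb Z$, with a Maslov grading and an Alexander filtration $\mathcal F$. Its homology $\widehat{\mathcal{GH}}(L)$ always has dimension $2^{n-1}$, so the information about $L$ lies in the induced filtration. Cavallo [C1] records it in the function
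$$T_L(d,s)=\dim_{\mathbb F}\ \mathcal F^s\widehat{\mathcal{GH}}_d(L)\big/\mathcal F^{s-1}\widehat{\mathcal{GH}}_d(L)$$
and proves that $T_L$ is a strong concordance invariant [C1, Theorem 1.2]. In each of the extreme gradings $d=0$ and $d=1-n$, the function is supported at one value of $s$. These values are called $\tau(L)$ and $\tau^*(L)$.

A *cobordism* between $L_1$ and $L_2$ is a smooth oriented surface in $S^3\times[0,1]$ joining the two links, each of whose components meets both ends. Suppose it has $J$ components and total genus $g$, and that $L_i$ has $J+l_i$ components. Then $|\tau(L_1)-\tau(L_2)|\le g+\max\{l_1,l_2\}$ by [C1, Proposition 4.7].

Hedden and Raoux [HR] studied the filtration levels of all classes in the holomorphic theory. They proved adjunction inequalities and a monotonicity property, which gives $\tau^*\le\tau\le\tau^*+n-1$. Zemke [Z2] and Cavallo [C2] obtained cobordism inequalities for richer versions of the complex. All of these are necessary conditions, and to our knowledge even the range of $T$ was not determined. We give a condition which is necessary and sufficient.

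Let $I$ be a finite set. An *admissible function on $I$* assigns an integer $f(S)$ to every subset $S\subset I$ in such a way that
$$f(S)-1\le f(S\cup\{x\})\le f(S)\qquad\text{for all }S\subset I,\ x\in I .$$
Equivalently, $f(S)\le f(S')+|S'\setminus S|$ for all $S,S'$. We put
$$T_f(d,s)=\#\{S\subset I\ :\ |S|=-d,\ f(S)=s\}.$$

**Theorem 1.1.** *Let $J\ge1$ and $g,l_1,l_2\ge0$, and let $Z,E_1,E_2$ be disjoint sets with $J-1,l_1,l_2$ elements. For two functions $T_1,T_2:\mathbb Z\times\mathbb Z\to\mathbb Z_{\ge0}$ the following are equivalent.*

*i) There are links $L_i$ with $J+l_i$ components and $T_{L_i}=T_i$, joined by a cobordism with $J$ components and genus $g$.*

*ii) There are admissible functions $f_i$ on $Z\cup E_i$ with $T_{f_i}=T_i$ such that*
$$f_1(S\cup E_1)\le f_2(S)+g\quad\text{and}\quad f_2(S\cup E_2)\le f_1(S)+g\qquad\text{for every }S\subset Z. \tag{1}$$

*Moreover, the links in i) can be chosen topologically slice.*

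For strong cobordisms, that is when $l_1=l_2=0$, condition (1) reads $|f_1-f_2|\le g$. If also $g=0$, the equality $T_1=T_2$ is Cavallo's theorem, which we use in the proof. In this case Theorem 1.1 determines the image of the invariant.

**Corollary 1.2.** *A function is equal to $T_L$ for some $n$-component link $L$ if and only if it is equal to $T_f$ for an admissible function $f$ on a set with $n-1$ elements. The link can be chosen topologically slice.*

There is a corresponding statement in the four-ball. Our surfaces are oriented and have no closed components.

**Theorem 1.3.** *Let $1\le J\le n$ and $g\ge0$, and let $Z,E$ be disjoint sets with $J-1$ and $n-J$ elements. A function $T$ is realized by an $n$-component link which bounds a smooth surface in $D^4$ with $J$ components and genus $g$ if and only if $T=T_f$ for an admissible function $f$ on $Z\cup E$ with*
$$f(E)\le g\qquad\text{and}\qquad f(Z)\ge -g .$$
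*The link can be chosen topologically slice.*

The resulting genus bound is therefore the best one that depends only on $T$ and $J$. It can exceed every bound in terms of $n,J,\tau,\tau^*$ by an arbitrary amount (Example 6.2). We also show that the $\tau$-sets of [OSS] are characterized by Harper's isoperimetric inequality (Corollary 6.3).

The implication i) $\Rightarrow$ ii) rests on grid versions of the basepoint and relative homology actions [Z1], and it is close in spirit to the monotonicity in [HR, Theorem 2]. The main new ingredient is the construction which proves the converse. In the cobordisms that it produces all components but one are annuli; we do not study other ways of distributing the topology among the components.

Section 2 extracts admissible functions from a grid diagram. Section 3 proves i) $\Rightarrow$ ii) and gives a criterion for computing $T$. In Section 4 we build some Seifert surfaces from iterated Bing doubles, and in Section 5 we assemble them to prove ii) $\Rightarrow$ i). Section 6 contains the applications.

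## 2 The filtration on the exterior algebra

### 2.1 The complex

A link is *slice* if it bounds disjoint smooth disks in $D^4$. We write $L^*$ for the mirror image of $L$. From [C1, Section 3] we have
$$T_{L^*}(d,s)=T_L(1-n-d,-s),\qquad\text{hence}\qquad \tau(L^*)=-\tau^*(L). \tag{2}$$
The same section shows that reversing all orientations preserves $T$, that $\tau$ and $\tau^*$ are additive under split union, and that connected sum with a knot $K$ shifts $s$ by $\tau(K)$.

Take a grid diagram for $L$ of size $N\ge2$, with markings $\mathbb O=\{O_1,\dots,O_N\}$ and $\mathbb X$ and with no doubly marked square. The fully blocked filtered complex $\widetilde{GC}$ is spanned over $\mathbb F$ by the grid states. Its differential $\widetilde\partial$ counts the empty rectangles disjoint from $\mathbb O$. For any empty rectangle $r$ from $x$ to $y$,
$$M(y)=M(x)-1+2|r\cap\mathbb O|,\qquad A(y)=A(x)+|r\cap\mathbb O|-|r\cap\mathbb X| . \tag{3}$$

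The graded homology $H$ of this complex depends only on $\mathbb O$, while its filtration depends on $\mathbb X$ too. The *level* of a class is the least $s$ such that the class lies in $\mathcal F^sH$. By [OSS, Lemma 14.1.11], see also the proof of [C1, Proposition 3.4],
$$\sum_{d,s}\dim\frac{\mathcal F^sH_d}{\mathcal F^{s-1}H_d}\,z^dt^s=(1+z^{-1}t^{-1})^{N-n}\sum_{d,s}T_L(d,s)\,z^dt^s. \tag{4}$$
In particular $H$ has dimension $2^{N-1}$ and vanishes in positive gradings, and $H_0$ is spanned by one class $\Theta$, of level $\tau(L)$.

### 2.2 The operators

Let $e_1,\dots,e_N$ be the standard basis of $\mathbb F^{\mathbb O}$. We denote by $\mathcal V$ the subspace of vectors whose coordinates sum to zero. Let $\mathcal V_L\subset\mathcal V$ consist of the vectors whose coordinates sum to zero along every component of $L$; it has dimension $N-n$.

**Proposition 2.1.** *There is an isomorphism $H\cong\Lambda^*\mathcal V$, depending only on $\mathbb O$ and sending $H_{-p}$ to $\Lambda^p\mathcal V$, with the following properties for every choice of $\mathbb X$.*

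*i) Multiplication by $v\in\mathcal V$ does not raise levels. If $v\in\mathcal V_L$, it lowers them by at least one.*

*ii) Contraction with an element of $\mathcal V^*$ raises levels by at most one.*

*Proof.* Give weight $V_i$ to the square containing $O_i$ and weight $1+u_q$ to any other square $q$, where the $V_i$ and $u_q$ are variables. The weight of a domain is the product of the weights of its squares. Let $\partial$ count all empty rectangles with their weights.

As in the proof of [OSS, Lemma 4.6.7], the terms of $\partial^2$ cancel in pairs having the same domain, except that each row and each column appears once. Write $O_{r(q)}$ and $O_{c(q)}$ for the markings in the row and in the column of $q$. Then
$$\partial^2=\sum_q u_q\,(V_{r(q)}+V_{c(q)})+(\text{terms of degree at least }3).$$

Now expand $\partial=\widetilde\partial+\sum V_i\Phi_i+\sum u_q\Gamma_q+\cdots$. The map $\Phi_i$ counts the empty rectangles which meet $\mathbb O$ exactly in $O_i$, and $\Gamma_q$ counts those which contain $q$ and miss $\mathbb O$. The terms of degree one in $\partial^2$ show that these are chain maps. The terms of degree two show that on $H$ they square to zero and commute with each other, with the exception
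$$\Phi_i\Gamma_q+\Gamma_q\Phi_i=\delta_{i,r(q)}+\delta_{i,c(q)} .$$
By (3), the Maslov degrees of $\Phi_i$ and $\Gamma_q$ are $1$ and $-1$. In particular $\Phi_i\Theta=0$.

For $i<N$ put $\Gamma_i=\Gamma_q$, where $r(q)=i$ and $c(q)=N$. If $S,S'\subset\{1,\dots,N-1\}$ have the same size, then $\prod_{i\in S'}\Phi_i\prod_{i\in S}\Gamma_i\,\Theta$ is $\Theta$ for $S=S'$ and zero otherwise. Hence the $2^{N-1}$ classes $\prod_{i\in S}\Gamma_i\,\Theta$ are a basis of $H$. We identify them with $\bigwedge_{i\in S}(e_i+e_N)$. For $i<N$ the map $\Phi_i$ becomes the contraction with the $i$-th coordinate, and these coordinates span $\mathcal V^*$.

For any $q$, the difference between $\Gamma_q$ and the multiplication by $e_{r(q)}+e_{c(q)}$ commutes with $\Phi_i$ and $\Gamma_i$ for all $i<N$. It sends $\Theta$ to an element of $\Lambda^1\mathcal V$ killed by all contractions, that is to zero. So the difference vanishes.

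Finally, (3) shows that $\Phi_i$ raises levels by at most one, that $\Gamma_q$ does not raise them, and that $\Gamma_q$ lowers them by at least one if $q\in\mathbb X$. The vectors $e_{r(q)}+e_{c(q)}$ with $q\in\mathbb X$ span $\mathcal V_L$. $\square$

### 2.3 Leading monomials

We use the standard passage from subspaces of an exterior algebra to their leading monomials. Fix a basis $v_1,\dots,v_{N-1}$ of $\mathcal V$ and order the monomials $v_S=\bigwedge_{j\in S}v_j$ by the value of $\sum_{j\in S}2^j$. The *leading monomial* of a non-zero element is the largest one appearing in it. Let $\phi_L(S)$ be the least level of an element of $\Lambda^{|S|}\mathcal V$ with leading monomial $v_S$.

**Proposition 2.2.** *Suppose that the $v_j$ with $j\notin I$ are a basis of $\mathcal V_L$. Then the restriction $f$ of $\phi_L$ to the subsets of $I$ is admissible, $T_L=T_f$, and*
$$\phi_L(S)=f(S\cap I)-|S\setminus I|\qquad\text{for every }S. \tag{5}$$

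*Proof.* Let $j\notin S$. Multiplication by $v_j$ turns an element with leading monomial $v_S$ into one with leading monomial $v_{S\cup\{j\}}$. Contraction with the dual vector $v_j^*$ does the opposite. Thus Proposition 2.1 gives
$$\phi_L(S)-1\le\phi_L(S\cup\{j\})\le\phi_L(S),$$
with equality on the left when $j\notin I$. This proves admissibility and (5).

The dimension of a subspace equals the number of distinct leading monomials of its elements. Therefore $\dim\mathcal F^sH_{-p}$ is the number of sets $S$ with $|S|=p$ and $\phi_L(S)\le s$. By (5), the left side of (4) is $(1+z^{-1}t^{-1})^{N-n}\sum T_f(d,s)z^dt^s$. We conclude by cancelling the common factor. $\square$

## 3 Cobordisms

### 3.1 Band moves and degree shift

An oriented band move is a *split* or a *merge*, according to whether it raises or lowers the number of components. A *fusion* of a link is the result of a sequence of merges.

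Let $\{\beta_x\}$ be disjoint oriented bands attached to $L$, and let $L_S$ be the result of the moves along the bands with $x\in S$. Shrink the bands until they are small and flat in a diagram, and take a rectilinear approximation. This gives grid diagrams for all the $L_S$ with the same $O$-markings. Each band corresponds to its own $2\times2$ box with two $X$-markings on a diagonal, and the move puts them on the other diagonal; compare [Sa] and [C1, Section 4.1].

Such a move changes $M_{\mathbb X}$ by $\pm1$ on every grid state. Since $A=\frac12(M-M_{\mathbb X})-\frac12(N-n)$, we obtain:
$$\text{a split raises levels in }H\text{ by at most one, and a merge does not raise them.} \tag{6}$$
Applying this to $\Theta$ and using (2), for a merge from $L$ to $L'$ we get
$$\tau(L)-1\le\tau(L')\le\tau(L),\qquad \tau^*(L')\ge\tau^*(L). \tag{7}$$

### 3.2 The cobordism inequalities

*Proof of i) $\Rightarrow$ ii) in Theorem 1.1.* Arrange the cobordism $\Sigma$ as births, followed by moves along disjoint bands, followed by deaths. Every component of $\Sigma$ meets $L_1$, so we can select one band for each newborn circle in such a way that the selected bands merge these circles into $L_1$. The births and these bands form a strong concordance. The same argument, from the other end, applies to the deaths in the remaining cobordism.

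By [C1, Theorem 1.2] we may thus assume that $\Sigma$ consists only of moves along disjoint bands. Its Euler characteristic shows that there are $g+l_2$ splits and $g+l_1$ merges.

Choose grid diagrams as in Subsection 3.1. Consider the equivalence relation on $\mathbb O$ generated by lying on the same component of $L_1$ or of $L_2$. The $O$-markings in the rows and columns through a box are all equivalent, so the classes correspond to the components of $\Sigma$. Hence
$$\dim(\mathcal V_{L_1}+\mathcal V_{L_2})=N-J,\qquad \dim\mathcal V_{L_i}=N-J-l_i .$$
Start from a basis of $\mathcal V_{L_1}\cap\mathcal V_{L_2}$. Extend it to a basis of $\mathcal V_{L_1}$ by $l_2$ vectors indexed by $E_2$, and to a basis of $\mathcal V_{L_2}$ by $l_1$ vectors indexed by $E_1$. Complete the union to a basis of $\mathcal V$ by $J-1$ vectors indexed by $Z$.

Proposition 2.2 applies to both links with this basis. It gives admissible functions $f_i$ on $Z\cup E_i$ with $T_{L_i}=T_{f_i}$. For $S\subset Z$, (5) and (6) yield
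$$f_2(S\cup E_2)=\phi_{L_2}(S\cup E_2)\le\phi_{L_1}(S\cup E_2)+g+l_2=f_1(S)+g .$$
The other inequality is symmetric. $\square$

### 3.3 Computing $T$ from $\tau$ and $\tau^*$

**Proposition 3.1.** *Let $L$ have $|I|+1$ components. Let $\{\beta_x\}_{x\in I}$ and $\{\beta'_x\}_{x\in I}$ be two families, each consisting of disjoint bands which fuse $L$ into a knot. Denote the partial fusions by $L_S$ and $L'_S$. If an admissible function $f$ on $I$ satisfies*
$$\tau(L_S)\le f(S)\le\tau^*(L'_{I\setminus S})\qquad\text{for every }S\subset I,$$
*then $T_L=T_f$.*

*Proof.* Take grid diagrams for the first family. Let $v_x=e_r+e_{r'}$, where $O_r,O_{r'}$ are the markings in the two rows through the box of $\beta_x$. These markings lie on the two components joined by $\beta_x$. The bands form a tree on the components of $L$, so the $v_x$ complete a basis of $\mathcal V_L$ to one of $\mathcal V$. Proposition 2.2 gives a function $h$ with $T_L=T_h$.

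For $x\in S$ we have $v_x\in\mathcal V_{L_S}$. By Proposition 2.1, the level of $v_S$ for the link $L_S$ is at most $\tau(L_S)-|S|$. We return from $L_S$ to $L$ by $|S|$ splits, so (6) gives $h(S)\le\tau(L_S)\le f(S)$.

The same argument for $L^*$, with the mirror of the second family, gives $T_{L^*}=T_{h'}$ where $h'(S)\le-\tau^*(L'_S)\le-f(I\setminus S)$. By (2),
$$\sum_Sh(S)=-\sum_Sh'(S)\ge\sum_Sf(S).$$
Since $h\le f$, we conclude that $h=f$. $\square$

### 3.4 Twists

The next lemma is a special case of the results of Hedden and Raoux.

**Lemma 3.2.** *Let $\eta$ be an unknot whose total linking number with $L$ is zero, and let $L'$ be the image of $L$ under $(-1)$-surgery on $\eta$. Then $\tau(L')\le\tau(L)$ and $\tau^*(L')\le\tau^*(L)$.*

*Proof.* By [HR, Section 5], $\tau(L)$ is the filtration level $\tau_\theta$ of the top class $\theta\in\widehat{HF}(\#^{n-1}S^1\times S^2)$ for the knotification of $L$. Theorem 1 of [HR] says that a cobordism $\Sigma$ between null-homologous knots $K_1,K_2$ satisfies
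$$\langle c_1(\mathfrak t),[\Sigma]\rangle+[\Sigma]^2+2\big(\tau_\beta(K_2)-\tau_\alpha(K_1)\big)\le2g(\Sigma),$$
whenever the map on $\widehat{HF}$ of the ambient four-manifold with $\mathrm{Spin}^c$ structure $\mathfrak t$ sends $\alpha$ to $\beta\neq0$.

Form the knotification away from a disk bounded by $\eta$. The trace of the surgery is a product blown up once, and it contains an annulus between the two knotifications. The class of the annulus has no exceptional component, because the linking number is zero. Take $c_1(\mathfrak t)$ dual to the exceptional sphere. The first two terms above vanish, and the cobordism map preserves $\theta$ by the blow-up formula [OS]. This proves the first inequality.

The second one follows from (2), since $L^*$ is obtained from $(L')^*$ by a surgery of the same kind. $\square$

## 4 Seifert surfaces and Bing doubles

### 4.1 The defect

For a Seifert surface $R\subset S^3$ with $|\partial R|$ boundary components we define
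$$\delta(R)=\tfrac12\big(|\partial R|-\chi(R)\big)-\tau(\partial R).$$

We recall how two surfaces are *plumbed* along properly embedded arcs $\alpha'\subset R'$ and $\alpha''\subset R''$. They are placed on opposite sides of a sphere, which they meet only in a common square. The square is a neighborhood of $\alpha'$ in $R'$ and of $\alpha''$ in $R''$, and the two arcs cross once. Either surface can be put on the positive side of the square.

**Lemma 4.1.**

*i) If $R'$ is obtained by cutting $R$ along an arc, then $\delta(R')\le\delta(R)\le\delta(R')+1$. In particular $\delta\ge0$.*

*ii) A plumbing or a boundary connected sum of two surfaces with $\delta=0$ has $\delta=0$.*

*iii) The positive Hopf band has $\delta=0$. So does a $0$-framed annulus along a knot with $\tau\ge1$.*

*Proof.* The inequalities in i) restate (7), and every surface can be cut into disks. It follows that a surface with $\delta=0$ minimizes $|\partial R|-\chi(R)$ among the Seifert surfaces of its boundary. Cheng, Hedden and Sarkar [CHS, Theorem 1.2] prove that a Murasugi sum of two such minimizing surfaces has $\delta=0$ if and only if both summands do. This gives ii).

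The positive Hopf link has $\tau=1$. Plumbing a positive Hopf band to a $0$-framed annulus along a knot $C$ gives a genus one surface bounded by the untwisted positive Whitehead double $Wh^+(C)$. Hedden [He] proved that $\tau(Wh^+(C))=1$ when $\tau(C)\ge1$. So this surface has $\delta=0$, and by i) the annulus has $\delta=0$ too. $\square$

A *block of size $m$* is a connected planar Seifert surface with boundary $C_0\cup C_1\cup\dots\cup C_m$, which induces the zero framing on every $C_j$ and satisfies $\tau(C_0)\ge1$. Its *inner link* is $C_1\cup\dots\cup C_m$. We fix disjoint arcs $\alpha_1,\dots,\alpha_m$ in the block, with $\alpha_j$ joining $C_j$ to $C_0$.

**Lemma 4.2.** *Let $R$ be assembled from positive Hopf bands and from blocks of sizes $m_1,\dots,m_c$ by plumbings and boundary connected sums. Suppose that the blocks are plumbed only along their arcs $\alpha_j$, each used at most once. Then $\delta(R)\le\sum_k(m_k-1)$.*

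*Proof.* A block of size $m$, cut along the $\alpha_j$, is a disk. After numbering the $C_j$ cyclically, we can therefore find $m-1$ disjoint arcs which join $C_j$ to $C_{j+1}$ and miss all the $\alpha_j$. Cutting the block along these arcs leaves a $0$-framed annulus along $C_0$.

If we do this in every block, the resulting surface is assembled from pieces with $\delta=0$. The claim follows from Lemma 4.1. $\square$

### 4.2 Blocks from iterated Bing doubles

Let $K$ be the untwisted positive Whitehead double of the positive trefoil. It has $\tau(K)=1$ [He], it is topologically slice [FQ], and it is unknotted by changing one positive crossing.

We use that $Wh^+(C)$ is a fusion of the Bing double of $C$, suitably oriented: a band move removes one of the two opposite clasps. This relation was exploited by Cimasoni [Ci]. The Whitehead doubles of iterated Bing doubles which appear below were shown not to be slice by Levine [Le], with a different method.

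**Proposition 4.3.** *For every $m\ge1$ there is a block $G_m$ of size $m$ whose inner link $B_m$ has the following properties.*

*i) $B_m$ is topologically slice and its proper sublinks are slice.*

*ii) There is an unknot, having linking number zero with each component of $B_m$, such that $(-1)$-surgery on it makes $B_m$ slice.*

*Proof.* It is enough to find a link with properties i) and ii) which, for some orientation, has a fusion into a knot with $\tau\ge1$. Indeed, attach a thin $0$-framed collar to each component, on the side opposite to the bands at their feet. The collars and the bands form a planar surface. Its Seifert form is zero, because the linking numbers vanish, so it is a block.

For $m=2^k$ let $B_m$ be the $k$-fold iterated Bing double of $K$. It is topologically slice because $K$ is, and its proper sublinks are unlinks. The unknotting crossing change is a $(-1)$-surgery on a circle having linking number zero with $K$. It preserves the Seifert framing of $K$, so it turns $B_m$ into the iterated Bing double of the unknot, which is an unlink.

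We find the fusion by induction on $k$, starting from $B_1=K$. Given the block $G_m$, plumb a positive Hopf band along each $\alpha_j$. The resulting surface $R$ has genus $m$ and connected boundary, and Lemma 4.2 gives
$$\tau(\partial R)=m-\delta(R)\ge1 .$$
A regular neighborhood of $C_j\cup\alpha_j$ in $G_m$ is a $0$-framed annulus, and the complement of these annuli is a disk. Hence $\partial R$ is a fusion of $Wh^+(C_1)\cup\dots\cup Wh^+(C_m)$, which is in turn a fusion of $B_{2m}$.

For general $m$ choose $2^k\ge m$, and let $B_m$ be the result of the first $2^k-m$ merges in the fusion of $B_{2^k}$. A fusion of a slice link is slice, in both categories, and a proper sublink of $B_m$ is a fusion of a proper sublink of $B_{2^k}$. The surgery curve can be taken disjoint from the bands. So i) and ii) are preserved. $\square$

## 5 Realization

Fix $f_1,f_2$ as in Theorem 1.1 ii). Take a new set $W$ with $g$ elements, and put
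$$I_i=Z\cup E_i,\qquad X=Z\cup E_1\cup E_2\cup W .$$
Taking the connected sum with $K^*$ along one component of a cobordism lowers $s$ by one at both ends and preserves topological sliceness. So we can add the same constant to $f_1$ and $f_2$, and assume that all their values exceed $|X|$.

A *label* is a pair $\sigma=(i,S)$ with $i\in\{1,2\}$ and $S\subset I_i$. We write $f(\sigma)=f_i(S)$. For every label take a new set $Y_\sigma$ with $f(\sigma)$ elements, and let $Y$ be the disjoint union of these sets.

We will obtain the two inequalities of Proposition 3.1 for each label $\sigma$ on a single Seifert surface. The lower bound will come from a string link $P_\sigma$ tied into the handles. The upper bound will come from deleting the handles indexed by $Y_\sigma$, which neutralizes all these string links at once.

### 5.1 Surfaces from string links

Let $F$ be the oriented surface obtained from a disk $\Delta$ by attaching the following one-handles for each $x\in X\cup Y$. The feet belonging to the same $x$ are consecutive along $\partial\Delta$.

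- For $x\in Z\cup Y$ there are two handles $a_x$ and $b_x$, with feet in the order $a\,b\,a\,b$. We put $b_x^1=b_x^2=b_x$.
- For $x\in E_1\cup E_2\cup W$ there are three handles $a_x,b_x^1,b_x^2$, with feet in the order $a\,b^1b^2\,a\,b^2b^1$.

The *core curve* of a handle is its core, closed up by a chord of $\Delta$. For a set $\mathcal A$ of handles, $F_{\mathcal A}$ is the union of $\Delta$ with these handles. An embedding of $F_{\mathcal A}$ in $S^3$ is *untwisted* if all core curves have framing zero. Its *core link* consists of the core curves, with those of the $b$-handles pushed off to the positive side.

Fix $\Delta$ as the equatorial disk of a ball in $S^3$. After pushing the interiors of the $b$-chords to the positive side, the chords form a trivial tangle in this ball. We can thus identify the complementary ball with $D^2\times[0,1]$ so that adding the chords to a string link $P$ gives its closure $\widehat P$. Our string links have one strand for each handle. Thickening the strands gives an untwisted embedding $F(P)$ with core link $\widehat P$, and subsurfaces $F_{\mathcal A}(P)$.

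**Lemma 5.1.**

*i) Every untwisted embedding of $F_{\mathcal A}$ is isotopic to some $F_{\mathcal A}(P)$, where $\widehat P$ is the split union of the core link of the embedding and an unlink.*

*ii) If $\widehat P$ is slice, then $P$ is concordant to the trivial string link.*

*iii) If $P$ and $P'$ are concordant, then $\partial F_{\mathcal A}(P)$ and $\partial F_{\mathcal A}(P')$ are strongly concordant.*

*Statements ii) and iii) also hold in the locally flat category.*

*Proof.* For i), move $\Delta$ to its standard position with the handles outside the ball. Their cores form a string link indexed by $\mathcal A$. Push it into $D'\times[0,1]$, for a subdisk $D'$ containing only its own endpoints, and add vertical strands for the other handles.

For ii), observe that $P$ is obtained from the trivial string link and a split copy of $\widehat P$ by joining each strand to the corresponding component with a band. Then cap off $\widehat P$ with its slice disks.

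For iii), thicken the concordance, using normal bundles [FQ] in the locally flat case. Together with $\Delta\times[0,1]$ this gives an embedding of $F_{\mathcal A}\times[0,1]$. Both ends are untwisted, since a concordance preserves Seifert framings. $\square$

### 5.2 Partitions of the handles

For a label $\sigma=(i,S)$ we define
$$\begin{aligned}
\mathcal A_\sigma&=\{a_x,\,b_x^i\ :\ x\in(X\setminus S)\cup Y\},\\
\mathcal H_\sigma&=\mathcal A_\sigma\cup\{a_x\ :\ x\in S\},\\
\mathcal K_\sigma&=\{a_x\ :\ x\in(I_i\setminus S)\cup(Y\setminus Y_\sigma)\}\cup\{b_x^i\ :\ x\in X\setminus I_i\}.
\end{aligned}$$
The set $\mathcal A_\sigma$ consists of $p=|X\setminus S|+|Y|$ pairs $\{a_x,b_x^i\}$. Condition (1) enters through the following lemma.

**Lemma 5.2.** *The set $\mathcal A_\sigma$ has a partition into $p+f(\sigma)$ non-empty classes such that:*

*i) no class is contained in $\mathcal K_\rho$, for any label $\rho$;*

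*ii) the graph whose vertices are the classes, with one edge for each pair joining the classes of $a_x$ and $b_x^i$, is a forest.*

*Proof.* Each $b_y$ with $y\in Y$ forms a class by itself, and it lies in no $\mathcal K_\rho$. We build the other classes by enlarging the following *initial classes*: the singletons $\{a_x\}$ and $\{b_x^i\}$ for $x\in X\setminus S$, and $f(\sigma)-|X\setminus S|$ empty classes. The total number of classes is $p+f(\sigma)$.

Fix a label $\rho=(j,S')$. Let $d$ be the number of $x\in X\setminus S$ such that neither $a_x$ nor $b_x^i$ is in $\mathcal K_\rho$. The set $\mathcal K_\rho$ never contains both. So exactly $f(\sigma)-d$ initial classes are contained in $\mathcal K_\rho$, counting the empty ones. We claim that
$$f(\sigma)-d\le f(\rho)=|Y_\rho| . \tag{8}$$

If $j=i$, then $d=|S'\setminus S|$ and (8) is the admissibility of $f_i$. If $j\ne i$, then $b_x^i\neq b_x^j$ for $x\in X\setminus I_j=E_i\cup W$, and therefore $d=|S'\setminus S|+|E_i\setminus S|+g$. Admissibility and (1) give
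$$f_i(S)\le f_i(S\cup E_i)+|E_i\setminus S|\le f_j(S\cap Z)+g+|E_i\setminus S|\le f_j(S')+d .$$
This proves (8).

Hence we can add a different handle $a_y$, with $y\in Y_\rho$, to each initial class contained in $\mathcal K_\rho$. These handles are not in $\mathcal K_\rho$. The sets $Y_\rho$ are disjoint, so this can be done for all labels independently. Put the unused handles $a_y$ into any one of the enlarged initial classes. Now i) holds, and in particular no class is empty.

The edges with $x\in X\setminus S$ have pairwise distinct endpoints. Each of the other edges ends in a vertex $\{b_y\}$ of degree one. This gives ii). $\square$

**Lemma 5.3.** *For every label $\sigma$ there is a string link $P_\sigma$ such that*
$$\tau^*\big(\partial F_{\mathcal H_\sigma}(P_\sigma)\big)\ge f(\sigma).$$
*Up to orientations, $\widehat P_\sigma$ is the split union of an unlink and of one link $B_m$ for each class in Lemma 5.2, formed by the $m$ strands in that class.*

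*Proof.* For each class of size $m$ take a copy of $G_m$, and index its inner boundary components by the handles in the class. Each handle then has an arc $\alpha$ and a curve parallel to its boundary component. The curve crosses this arc once and misses the other arcs.

Go through the edges of the forest one at a time. For the edge $\{a_x,b_x^i\}$, plumb the two surfaces assembled so far along the arcs of $a_x$ and $b_x^i$, with the surface containing $b_x^i$ on the positive side. These two surfaces are distinct because the graph has no cycles. Let $R$ be the boundary connected sum of the surfaces obtained from the trees.

The curves of $a_x$ and $b_x^i$ cross once in $R$, and there are no other intersections. When the $b$-curves are pushed to the positive side, each plumbing sphere separates the curves of the two summands. So the curves form the split union of the links $B_m$, and they all have framing zero.

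The connected surface $R$ has first Betti number $2p$ and contains $p$ disjoint pairs of curves crossing once. Thus it has genus $p$ and connected boundary. Lemma 4.2 gives
$$\delta(R)\le2p-(p+f(\sigma)),\qquad\text{hence}\qquad\tau(\partial R)=p-\delta(R)\ge f(\sigma).$$

In both $R$ and $F_{\mathcal A_\sigma}$, the complement of a neighborhood of the curves is a sphere with $p+1$ holes. So there is an orientation preserving diffeomorphism $F_{\mathcal A_\sigma}\to R$ which sends each core curve to the curve of the same handle. This is an untwisted embedding.

Write $\sigma=(i,S)$. For $x\in S$ the feet of $a_x$ are adjacent in $F_{\mathcal H_\sigma}$, so we can extend the embedding by small flat handles. This adds split unknots to the boundary and to the core link. The new boundary has $\tau^*=\tau(\partial R)$, and Lemma 5.1 i) provides $P_\sigma$. $\square$

### 5.3 Proof of Theorem 1.1

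It remains to prove ii) $\Rightarrow$ i). Let $P$ be the product of all the string links $P_\sigma$, in any order. We define
$$F_i=F_{\mathcal H_{(i,I_i)}}(P),\qquad L_i=\partial F_i .$$
The surface $F_i$ has all the handles $a_x$, and the handles $b_x^i$ for $x\notin I_i$. Its boundary has one inner component for each $x\in I_i$ and one outer component, so $J+l_i$ components in total.

**The cobordism.** To pass from $F_1$ to $F_2$, remove $b_x^1$ for $x\in E_2\cup W$ and attach $b_x^2$ for $x\in E_1\cup W$. Each of these $l_1+l_2+2g$ band moves splits a component off the outer one, or merges a component into it. The components indexed by $Z$ are untouched. So the cobordism consists of $J-1$ annuli and of one more component, whose genus is $g$ by its Euler characteristic.

To compute $T_{L_i}$ we apply Proposition 3.1 with $I=I_i$. The band move $\beta_x$ cuts the handle $a_x$, and the band move $\beta'_x$ attaches the handle $b_x^i$. Fix a label $\sigma=(i,S)$.

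**The upper bound.** The link $(L_i)_S$ bounds the surface obtained from $F_i$ by deleting $a_x$ for $x\in S$. Delete also $a_y$ and $b_y$ for $y\in Y_\sigma$, and call the result $R$. Restoring one such pair takes a split and a merge, so (7) gives
$$\tau((L_i)_S)\le\tau(\partial R)+|Y_\sigma| .$$

We show that $\partial R$ is slice. The set $\mathcal K_\sigma$ contains every unpaired handle of $R$ and one handle from each pair. Its core curves are disjoint, and abstract surgery along them turns $R$ into a union of disks.

Let $\rho$ be any label. By Lemma 5.2 i), the sublink of $\widehat P_\rho$ indexed by $\mathcal K_\sigma$ is a split union of unknots and of proper sublinks of links $B_m$. Hence it is slice. Applying Lemma 5.1 ii) to the corresponding strands of each factor, we see that the sublink of $\widehat P$ indexed by $\mathcal K_\sigma$ is slice too. The framings are zero, so the surgery can be performed in $D^4$ with two parallel copies of each slice disk. Thus $\tau(\partial R)=0$ and
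$$\tau((L_i)_S)\le f_i(S). \tag{9}$$

**The lower bound.** We have $(L_i)'_{I_i\setminus S}=\partial F_{\mathcal H_\sigma}(P)$. For each $\rho\ne\sigma$, Proposition 4.3 ii) gives an unlink in the complement of $\widehat P_\rho$ such that $(-1)$-surgery on it makes $\widehat P_\rho$ slice. The ball containing the chords is a regular neighborhood of the union of the chords and some connecting arcs. By general position we can therefore assume that the unlink lies in the cylinder of $P_\rho$.

Perform all these surgeries inside the product $P$. The surgery curves form an unlink, and each has linking number zero with every core curve. So the surface remains untwisted and Lemma 3.2 applies to its boundary at each step. Afterwards every factor other than $P_\sigma$ is concordant to the trivial string link. Lemmas 3.2, 5.1 iii) and 5.3 give
$$\tau^*\big((L_i)'_{I_i\setminus S}\big)\ge\tau^*\big(\partial F_{\mathcal H_\sigma}(P_\sigma)\big)\ge f_i(S). \tag{10}$$

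By (9), (10) and Proposition 3.1 we have $T_{L_i}=T_{f_i}$.

**Topological sliceness.** Every $\widehat P_\rho$ is topologically slice. By Lemma 5.1, the link $L_i$ is topologically concordant to the link defined in the same way from the trivial string link. The latter is slice by the surgery argument above, since the core link is then an unlink. $\square$

## 6 Applications

### 6.1 Optimal bounds for the slice genus

*Proof of Theorem 1.3.* Suppose that $L$ bounds a surface with $J$ components and genus $g$. Puncturing each component gives a cobordism from the $J$-component unlink to $L$. Apply Theorem 1.1 with $E_1=\emptyset$ and $E_2=E$. The function $T$ of an unlink is supported at $s=0$, so $f_1=0$. Then (1) gives $f_2(E)\le g$ and $f_2(Z)\ge-g$.

Conversely, let $f$ be as in the statement. For a large integer $c$, the constant function $f_1=c$ on $Z$ and the function $f_2=f+c$ satisfy (1), because $f$ is non-increasing. Construct $F(P)$, $L_1$ and $L_2$ as in Section 5. The link $L_1$ is not slice, so we cancel it with its reversed mirror image $\overline{L}_1$. By (2) we have $\tau(\overline L_1)=\tau^*(\overline L_1)=-c$.

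Put $F(P)$ on one side of a plane. On each component of $L_1$ choose a point of $\partial\Delta$ away from all feet. Join these points to the plane by disjoint arcs which otherwise miss $F(P)$. Reflecting $L_1$ and the arcs, we obtain $\overline L_1$ and $J$ symmetric bands. The band sum of $L_1$ and $\overline L_1$ is the double of a tangle with $J$ arcs, so it is slice.

Let $L$ be the band sum of $L_2$ and $\overline L_1$ along the same bands. It is topologically slice. The band moves of Subsection 5.3 give a cobordism with $J$ components and genus $g$ from a slice link to $L$, so $L$ bounds the required surface.

The two families of bands for $L_2$ are also bands for $L$. The resulting links are fusions of the split unions of $\overline L_1$ with the corresponding links for $L_2$. By (7), (9) and (10),
$$\tau(L_S)\le f_2(S)-c\le\tau^*(L'_{I_2\setminus S}).$$
Proposition 3.1 gives $T_L=T_f$. $\square$

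The inequality $g_4(L)\ge\max\{\tau^*(L),-\tau(L)\}$ follows from the proof of [C1, Proposition 4.7]. The inequality $\chi(\Sigma)\le n-2\max\{\tau(L),-\tau^*(L)\}$, for a surface $\Sigma\subset D^4$ bounded by $L$, is in [HR, Theorem 2]. Neither can be improved by using the rest of $T$.

**Corollary 6.1.** *Among the $n$-component links with a given function $T$, the least slice genus is $\max\{0,\tau^*,-\tau\}$. The largest Euler characteristic of a surface in $D^4$ bounded by one of these links is $n-2\max\{\tau,-\tau^*\}$.*

*Proof.* Any surface can be made connected by tubes without changing its genus. So the first claim is Theorem 1.3 for $J=1$, where $f(E)=\tau^*$ and $f(Z)=\tau$. For $J=n$ we have $f(E)=\tau$ and $f(Z)=\tau^*$. Thus the genus $\max\{\tau,-\tau^*\}$ is realized with $n$ components, and the bound of [HR] is attained. $\square$

For intermediate values of $J$ the middle Maslov gradings do matter.

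**Example 6.2.** Let $n=2r+1$ and $J=r+1$, so that $|Z|=|E|=r$. The functions
$$f(S)=\min\{r,\,2r-|S|\},\qquad f'(S)=\max\{0,\,r-|S|\}$$
are admissible, and both give $\tau=r$ and $\tau^*=0$. They depend only on $|S|$, so they are determined by $T_f$ and $T_{f'}$.

Since $f'(E)=f'(Z)=0$, some link with invariant $T_{f'}$ bounds a surface of genus zero with $r+1$ components. Hence no bound in terms of $n,J,\tau,\tau^*$ is positive here. On the other hand, there are topologically slice links with invariant $T_f$. Every surface with $r+1$ components bounded by one of them has genus at least $f(E)=r$.

### 6.2 The $\tau$-set

By [C1, Theorem 1.3], the $\tau$-set of $L$ contains each integer $s$ with multiplicity $\sum_dT_L(d,s)$. By Corollary 1.2, the $\tau$-sets are therefore the multisets of values of admissible functions.

Put $k=n-1$. List the subsets of $\{1,\dots,k\}$ as $S_1,\dots,S_{2^k}$ by increasing size, and lexicographically within each size. The *neighborhood* of a family of subsets consists of the sets which differ from one of its members in at most one element. The neighborhood of $\{S_1,\dots,S_j\}$ is again an initial segment $\{S_1,\dots,S_{\kappa(j)}\}$. Harper's theorem says that the neighborhood of any family of $j$ sets has at least $\kappa(j)$ elements; see [Ha] and [B, §16].

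**Corollary 6.3.** *A sequence of integers $t_1\ge t_2\ge\dots\ge t_{2^{n-1}}$ is the $\tau$-set of an $n$-component link if and only if $t_{\kappa(j)}\ge t_j-1$ for every $j$.*

*Proof.* Suppose that the $t_j$ are the values of an admissible function $f$. Take $j$ sets on which $f\ge t_j$. On their neighborhood, which has at least $\kappa(j)$ elements, we have $f\ge t_j-1$.

Conversely, define $f(S_j)=t_j$. If $S_l=S_j\cup\{x\}$, then $j\le l\le\kappa(j)$, so $t_j-1\le t_l\le t_j$. Hence $f$ is admissible. $\square$

For example, when $n=3$ we have $\kappa(1)=3$ and $\kappa(2)=4$. Up to adding a constant, the $\tau$-sets of three-component links are exactly
$$(0,0,0,0),\quad(1,0,0,0),\quad(1,1,0,0),\quad(1,1,1,0),\quad(2,1,1,0).$$
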